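\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Rb}{\overline{\mathbb R^n}}
\newcommand{\F}{\mathfrak F^{\Phi}_{M,E}}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}

\title{Montel and Picard theorems for mappings\\ quasiconformal in the mean}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study open discrete mappings in $\R^n$ subject to a constraint $\int\Phi(K_I)\,dm\le M$, where $\Phi$ grows at least like a power greater than $(n-1)^2$. The divergence condition on $\Phi$ that characterizes normality for homeomorphisms is shown to characterize it also for non-injective mappings omitting a very thin set, such as the sequence $2^{-2^j}$. Earlier results required an omitted set of positive capacity. For $n\ge3$, a proper compact set can play this part for some $\Phi$ if and only if it is infinite. The proofs rest on a covering theorem which bounds the mean multiplicity by the multiplicity over a thin set. It also gives a Picard theorem for bounded mean distortion with no restriction on the growth of the mapping.
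\end{abstract}

\section{Introduction}

We write $dm$ for Lebesgue measure in $\R^n$, $n\ge2$, and put $\Rb=\R^n\cup\{\infty\}$ and $n'=n/(n-1)$.

A mapping $f$ of a domain $D\subset\R^n$ is quasiconformal in the mean if its inner dilatation, which need not be bounded, obeys a constraint
\begin{equation}\label{mean}
\int_D\Phi(K_I(x,f))\,dm(x)\le M .
\end{equation}
For homeomorphisms the normality problem was solved by Ryazanov and Sevost'yanov \cite{RS}. If $\Phi$ is convex and non-decreasing, the homeomorphisms that satisfy \eqref{mean} and omit a set of given diameter form normal families for all $M$ exactly when
\begin{equation}\label{div}
\int^{\infty}\frac{d\tau}{\tau\,[\Phi^{-1}(\tau)]^{1/(n-1)}}=\infty .
\end{equation}

Without injectivity one meets the question behind Montel's theorem: how large must the omitted set be? For $K$-quasiregular mappings a finite set is enough. This follows from Rickman's Picard theorem \cite{Ri1} by the rescaling argument of Miniowitz \cite{Mi}. For $n\ge3$ the number of points must depend on $K$, see \cite{Ri2} and \cite{DP}.

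Rescaling is not available under \eqref{mean}, because on a ball of radius $r$ the mean of $\Phi(K_I)$ may be as large as $Mr^{-n}$. The normality theorems known to us for $n\ge3$ assume that the omitted set has positive conformal capacity, see \cite{SS}, \cite{Se} and also \cite{DDS}. For entire mappings with bounded mean distortion there are Liouville theorems, see e.g.\ \cite{KOZ}, and there is the Picard theorem of Rajala \cite{Ra}, which assumes finite lower order.

We show that omitted sets far below the threshold of positive capacity suffice. For every admissible $\Phi$, as defined below, the mappings that satisfy \eqref{mean} and omit the countable set
\begin{equation}\label{E0}
E_0=\{0\}\cup\{2^{-2^j}e_1:\ j\ge1\}
\end{equation}
form normal families if and only if \eqref{div} holds. They even have the modulus of continuity found in \cite{RS} for homeomorphisms (Theorems \ref{montel} and \ref{nec}). The faster $\Phi$ grows, the thinner the set may be, and for $n\ge3$ the exact limit is that it be infinite (Corollary \ref{infinite}). An entire mapping with bounded mean distortion cannot omit $E_0$, whatever its order of growth (Theorem \ref{picard}). All the positive results come from one covering theorem (Theorem \ref{cover}).

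Some ingredients are classical. The comparison of averages of the counting function goes back to Mattila and Rickman \cite{MR}. Playing the number of disjoint tracts against their energy, and searching for a doubling ball, are the ideas behind the proofs of Rickman's theorem in \cite{Ri1}, \cite{EL}, \cite{Le} and \cite{BP}; our main lemma is closest to \cite{BP}. What is added here is a version of that argument which uses only an integral mean of the dilatation and is quantitative in the number and the separation of the points. It is applied along a chain of shrinking balls, with more and more points of the omitted set brought in as the mean dilatation grows.

We now fix the terminology. A continuous $f:D\to\Rb$ has {\bf finite distortion} if, for every sense-preserving M\"obius transformation $T$, the map $g=T\circ f$ is in $W^{1,1}_{loc}$ where it is finite, $J_g\ge0$ a.e., and $g'=0$ a.e.\ on $\{J_g=0\}$. The {\bf inner} and {\bf outer dilatations} are
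$$K_I=J_g\,\|(g')^{-1}\|^n,\qquad K_O=\|g'\|^n/J_g$$
where $J_g>0$, and they equal $1$ elsewhere. They do not depend on $T$, and $K_O\le K_I^{n-1}$.

From now on a {\bf mapping} is a sense-preserving open discrete mapping of finite distortion. By the Manfredi--Villamor theorem \cite{MV}, this covers every non-constant $f\in W^{1,n}_{loc}(D,\R^n)$ of finite distortion with $K_I\in L^p_{loc}$, $p>(n-1)^2$.

We call a continuous strictly increasing $\Phi:[0,\infty)\to[0,\infty)$ {\bf admissible} if there are $p>(n-1)^2$ and $t_0\ge1$ such that $\Phi(t)/t^p$ is non-decreasing on $[t_0,\infty)$. Convexity is not needed. The numbers $p$ and $t_0$ are fixed together with $\Phi$.

For a non-empty $E\subset\Rb$, let $N_E(\varepsilon)$ be the largest number of points of $E$ with mutual chordal distances at least $\varepsilon$. We call $E$ {\bf $\Phi$-thick} if
\begin{equation}\label{thick}
\int_1^\infty\Big[\Phi\Big(\gamma\,N_E\big(e^{-e^s}\big)^{1/(n-1)}\Big)\Big]^{-1/(n-1)}\,ds<\infty ,
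\end{equation}
where $\gamma=\gamma(n,p)>0$ is the constant of Lemma \ref{chain}.

\section{Preliminaries}

The chordal metric is denoted by $h$ and normalized by $h(y,\infty)=(1+|y|^2)^{-1/2}$. By the Arzel\`a--Ascoli theorem, a family of continuous maps $D\to(\Rb,h)$ is normal if and only if it is equicontinuous. Let $\sigma$ be the spherical probability measure on $\Rb$ and $\omega_{n-1}$ the area of $S^{n-1}$. For a ball $B$, the concentric ball with $\lambda$ times the radius is $\lambda B$. Unless stated otherwise, $c$ and $C$ are positive constants depending only on $n$ and $p$.

For admissible $\Phi$ we have
\begin{equation}\label{young}
\frac t\tau\le1+\frac{\Phi(t)}{\Phi(\tau)},\qquad
\Big(\frac t\tau\Big)^p\le1+\frac{\Phi(t)}{\Phi(\tau)}\qquad(t\ge0,\ \tau\ge t_0).
\end{equation}
In this section $f$ is a mapping with $K_I\in L^p_{loc}(D)$, $p>(n-1)^2$.

Let $i(x,f)\ge1$ be the local index. For an open $G\subset D$ define the {\bf counting function} and the {\bf mean multiplicity} by
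$$\nu(G,y)=\sum_{x\in G\cap f^{-1}(y)}i(x,f),\qquad A(G)=\int\nu(G,y)\,d\sigma(y).$$
We use the following topological facts, see \cite[Section I.4]{Ri3}. The function $\nu(G,\cdot)$ is lower semicontinuous. If $G\Subset D$, it is bounded; off $f(\partial G)$ it equals the degree, and so it is locally constant there. For continuous $\zeta$ with compact support in $D$, the function
$$f_*\zeta(y)=\sum_{x\in f^{-1}(y)}i(x,f)\,\zeta(x)$$
is continuous.

By the area formula \cite{Ha}, there is a Borel set $D_0\subset\{J_f>0\}$, containing almost all of $\{J_f>0\}$, such that
\begin{equation}\label{area}
\int_D\phi\,J_f\,dm=\int_{\R^n}\sum_{x\in D_0\cap f^{-1}(y)}\phi(x)\,dm(y)
\end{equation}
for Borel $\phi\ge0$. Hence $J_f$ is locally integrable where $f$ is finite. Put
\begin{equation}\label{alpha}
\alpha=\frac{np}{p+n-1},\qquad\text{so that}\qquad n-1<\alpha<n,\quad\frac{\alpha}{n-\alpha}=\frac p{n-1}.
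\end{equation}
H\"older's inequality and $K_O\le K_I^{n-1}$ give, for any measurable $X\ge0$ and $G\subset D$,
\begin{equation}\label{holder}
\int_GX^\alpha\,dm\le\Big(\int_G\frac{X^n}{K_O}\,dm\Big)^{\alpha/n}\Big(\int_GK_I^p\,dm\Big)^{1-\alpha/n}.
\end{equation}
With $X=\|f'\|$ this shows that $f\in W^{1,\alpha}_{loc}$ where it is finite.

Since $\alpha>n-1$, the degree formula applies, see \cite[Section 2]{MS}. If $f$ is finite on a closed ball, then for almost every smaller concentric ball $B$, with outer normal $\mathbf n$, the set $f(\partial B)$ has measure zero and
\begin{equation}\label{degree}
\int_{\R^n}\nu(B,y)\dv\varphi(y)\,dm(y)=\int_{\partial B}\langle\varphi\circ f,(\cof f')\,\mathbf n\rangle\,d\mathcal H^{n-1}
\end{equation}
for all $\varphi\in C_0^\infty(\R^n,\R^n)$. Here $\cof f'=J_f\,(f')^{-T}$ when $J_f>0$.

We also need the extremal property of the Gr\"otzsch ring, see \cite[Section 7]{Vu}. Let $w\in W^{1,n}(\R^n)$ be continuous with support in $B(y_0,R)$, and let $w\ge1$ on a continuum containing $y_0$ and $y_1\ne y_0$. Then
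\begin{equation}\label{grotzsch}
\int|\nabla w|^n\,dm\ge\omega_{n-1}\Big(\log\frac{\lambda_nR}{|y_1-y_0|}\Big)^{1-n},
\end{equation}
where $\lambda_n$ depends only on $n$.

\begin{proposition}\label{push}
Let $\eta:D\to[0,1]$ be Lipschitz with compact support, and let $w=(f_*\eta^n)^{1/n}$. Then $w\in W^{1,n}_{loc}(\R^n)$, and for every Borel set $U\subset\R^n$
\begin{equation}\label{energy}
\int_U|\nabla w|^n\,dm\le\int_{f^{-1}(U)}K_I\,|\nabla\eta|^n\,dm .
\end{equation}
\end{proposition}

\begin{proof}
We first check that
\begin{equation}\label{parts}
\int f_*\zeta\,\dv\varphi\,dm=-\int\langle\varphi\circ f,(\cof f')\nabla\zeta\rangle\,dm
\end{equation}
for Lipschitz $\zeta$ with compact support and $\varphi\in C_0^\infty(\R^n,\R^n)$. Multiplying $\zeta$ by a cut-off function equal to $1$ near $\supp\zeta\cap f^{-1}(\supp\varphi)$, we may assume that $f$ is finite on $\supp\zeta$. For a smooth radial $\zeta$ supported in a small ball, \eqref{parts} follows by integrating \eqref{degree} over the radius. By Fubini's theorem it then holds for the convolution of a general $\zeta$ with a radial mollifier. Since $\cof f'\in L^1_{loc}$, we can pass to the limit.

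Take $\zeta=\eta^n$ and $v=f_*\eta^n$. As $\cof f'=0$ a.e.\ outside $D_0$, formulas \eqref{parts} and \eqref{area} show that $v\in W^{1,1}_{loc}$ with
$$\nabla v(y)=n\sum_{x\in D_0\cap f^{-1}(y)}\eta^{n-1}(x)\,f'(x)^{-T}\nabla\eta(x).$$
H\"older's inequality for this sum gives $|\nabla v|\le n\,v^{1/n'}\Theta^{1/n}$, where
$$\Theta(y)=\sum_{x\in D_0\cap f^{-1}(y)}\|f'(x)^{-1}\|^n|\nabla\eta(x)|^n .$$
Thus $|\nabla(v+\delta)^{1/n}|^n\le\Theta$ for every $\delta>0$. By \eqref{area}, $\int_U\Theta\,dm$ is at most the right side of \eqref{energy}. Let $\delta\to0$.
\end{proof}

For $a\in\Rb$ fix a rotation $T_a$ of the sphere $\Rb$ with $T_a(a)=\infty$, and put $t_a(y)=\log|T_ay|$. Then
\begin{equation}\label{cap}
h(y,a)<e^{-t_a(y)}\qquad(y\ne a).
\end{equation}
With $\eta$ and $w$ as above, define
$$W(t)=\Big(\frac1{\omega_{n-1}}\int_{S^{n-1}}w^n\big(T_a^{-1}(e^t\theta)\big)\,d\theta\Big)^{1/n},\qquad
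\|w\|=\Big(\int w^n\,d\sigma\Big)^{1/n}.$$

\begin{proposition}\label{means}
For every interval $I\subset\R$, every $t\in\R$ and every Borel $\phi\ge0$,
\begin{align}
\omega_{n-1}\int_I|W'|^n\,dt&\le\int_{\{t_a\circ f\in I\}}K_I|\nabla\eta|^n\,dm,\label{W1}\\
\big|W(t)-\|w\|\big|^n&\le C(1+|t|)^{n-1}\int_DK_I|\nabla\eta|^n\,dm,\label{W2}\\
\int_D\eta^n\,\phi(t_a\circ f)\,\frac{|\nabla(t_a\circ f)|^n}{K_O}\,dm&\le\omega_{n-1}\int_\R\phi\,W^n\,dt .\label{W3}
\end{align}
\end{proposition}

\begin{proof}
Replacing $f$ by $T_a\circ f$, we may assume that $t_a(y)=\log|y|$. In the coordinates $y=e^t\theta$ we have $|\nabla w|^n\,dm\ge|\partial_tw|^n\,dt\,d\theta$. So $W$ is locally absolutely continuous, and \eqref{W1} follows from \eqref{energy} and Minkowski's inequality.

Next, $\|w\|$ is the $L^n$ norm of $W$ with respect to the probability measure on $\R$ with density proportional to $(\cosh s)^{-n}$. Hence $|W(t)-\|w\||$ is at most the norm of $s\mapsto W(t)-W(s)$. Since $|W(t)-W(s)|^n\le|t-s|^{n-1}\int_\R|W'|^n$, we get \eqref{W2}.

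Finally, $|\nabla\log|f||^n\le K_OJ_f/|f|^n$, and \eqref{W3} follows from \eqref{area}.
\end{proof}

\section{The main lemma and its corollaries}

The main lemma says that if many points are poorly covered, then the mean multiplicity is either small or far from doubling.

\begin{lemma}\label{main}
There are positive constants $C_1$ and $c_1$, depending only on $n$ and $p>(n-1)^2$, with the following property. Let $f$ be a mapping of $D$ with $K_I\in L^p_{loc}(D)$. Let $B$ be a ball with $\overline{4B}\subset D$, and suppose that the mean of $K_I^p$ over $4B$ is at most $k^p$. Let $\ell\ge1$, and let $a_1,\dots,a_q$ be points with mutual chordal distances at least $2e^{-\ell}$ and with $\nu(4B,a_j)\le P$ for all $j$. If
\begin{equation}\label{large}
A(B)>2P\qquad\text{and}\qquad A(B)\ge C_1k\,\ell^{n-1},
\end{equation}
then
\begin{equation}\label{growth}
A(4B)\ge c_1\,q^{n'}k^{-n}A(B).
\end{equation}
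\end{lemma}

\begin{remark}
The separation of the points affects only the threshold in \eqref{large}, and only through its logarithm. The factor in \eqref{growth} does not depend on it. This is the source of the double exponential in \eqref{thick}.
\end{remark}

\begin{proof}
Let $B$ be the unit ball. Since $k\ge1$, inequality \eqref{growth} is trivial for $q$ below any given $q_0(n)$ if $c_1$ is small. So we may assume that $q$ is large.

{\it Step 1. Choice of a tract.} By \eqref{cap}, the sets $\{x\in4B:\ t_{a_j}(f(x))>\ell\}$ are disjoint. One of them, say the set $G$ corresponding to the point $a$, satisfies $\int_G(K_I^p+k^p)\,dm\le Ck^p/q$. Since $K_I\le k^{1-p}(K_I^p+k^p)$, we get
\begin{equation}\label{tract}
m(G)\le\frac Cq,\qquad\int_GK_I\,dm\le\frac{Ck}q,\qquad\int_GK_I^p\,dm\le\frac{Ck^p}q .
\end{equation}

Take $1$-Lipschitz functions $\eta_1,\eta_2$ with values in $[0,1]$ such that $\eta_1=1$ on $B$, $\eta_1=0$ off $2B$, $\eta_2=1$ on $3B$ and $\eta_2=0$ off $4B$. Let $w_i$ and $W_i$ be the corresponding functions of Section 2, formed with the point $a$. Then $\|w_1\|^n\ge A(B)$ and $\|w_2\|^n\le A(4B)$. For a small $\delta>0$ define $L$ by
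\begin{equation}\label{L}
L^{n-1}=\delta\,qA(B)/k .
\end{equation}
Use \eqref{W2} at the point $\ell$, and \eqref{W1} with \eqref{tract} on the interval $(\ell,t)$. For $\ell\le t\le\ell+2L$ this gives
$$\big|W_i(t)-\|w_i\|\big|\le C\big(k\ell^{n-1}\big)^{1/n}+C\big(kL^{n-1}/q\big)^{1/n}
\le C\big(C_1^{-1/n}+\delta^{1/n}\big)A(B)^{1/n}.$$
Fix $C_1$ and $\delta$ so that the right side is at most $(1-2^{-1/n})A(B)^{1/n}$. Then
\begin{equation}\label{two}
W_1^n(t)\ge\tfrac12A(B)>P,\qquad W_2^n(t)\le2^nA(4B)\qquad(\ell\le t\le\ell+2L).
\end{equation}

{\it Step 2. The tract is deep on every sphere.} By \eqref{two} there is a point $y$ with $t_a(y)=\ell+2L$ and $\nu(2B,y)>P$. Let $U$ be the cap $\{t_a>\ell+L\}$. It is connected and contains $a$ and $y$.

If a component $V$ of $4B\cap f^{-1}(U)$ is relatively compact in $4B$, then $f(\partial V)\cap U=\emptyset$, and so $\nu(V,y)=\nu(V,a)$. Together, such components account for at most $P$ preimages of $y$, counted with multiplicity. Hence some component meets $2B$ and is not relatively compact in $4B$. It meets every sphere $S_\rho=\{|x|=\rho\}$ with $2<\rho<3$.

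{\it Step 3. Two bounds for the energy.} Put $u=\min\{(t_a\circ f-\ell)_+,L\}$. This function is continuous, belongs to $W^{1,\alpha}(4B)$, vanishes off $G$, and takes the value $L$ on each of the spheres $S_\rho$. By \eqref{W3} and \eqref{two},
$$\int_{3B}\frac{|\nabla u|^n}{K_O}\,dm\le CL\,A(4B).$$
So \eqref{holder} on $G\cap3B$ and \eqref{tract} give
\begin{equation}\label{upper}
\int_{3B}|\nabla u|^\alpha\,dm\le C\big(L\,A(4B)\big)^{\alpha/n}\big(k^p/q\big)^{1-\alpha/n}.
\end{equation}

On the other hand, by \eqref{tract} we have $\mathcal H^{n-1}(G\cap S_\rho)\le C/q$ for a set of radii $\rho\in(2,3)$ of measure at least $1/2$. On such a sphere, take a cap of radius $Cq^{-1/(n-1)}$ centred at a point where $u=L$. It is too large to lie in $G$, so it contains a zero of $u$. Morrey's inequality on this cap applies for almost every $\rho$ because $\alpha>n-1$, and it yields
$$\int_{S_\rho}|\nabla u|^\alpha\,d\mathcal H^{n-1}\ge c\,L^\alpha q^{\frac\alpha{n-1}-1}.$$

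Integrate in $\rho$, compare with \eqref{upper} and raise to the power $n/\alpha$. By \eqref{alpha},
$$c\,L^n\,q^{n'-\frac n\alpha}\le L\,A(4B)\,k^{n-1}q^{1-\frac n\alpha}.$$
Thus $A(4B)\ge c\,L^{n-1}q^{n'-1}k^{1-n}$, which is \eqref{growth} in view of \eqref{L}.
\end{proof}

We now iterate the main lemma. A chain of balls can travel a fixed distance only at the expense of the integral \eqref{mean}, and the next statement measures that expense.

\begin{lemma}\label{chain}
There are positive constants $\gamma$ and $c_2$, depending only on $n$ and $p$, with the following property. Let $\Phi$ be admissible, and let $f$ be a mapping of $B(x_0,R)$ with
\begin{equation}\label{scaled}
\int_{B(x_0,R)}\Phi(K_I)\,dm\le MR^n .
\end{equation}
Put $A_*=A(B(x_0,R/40))$ and suppose that $A_*>2P$. Let $\tau_j\ge t_0$ and $\ell_j\ge1$, $0\le j<j_1$, be numbers such that
\begin{equation}\label{budget}
\sum_{j<j_1}\Phi(\tau_j)^{-1/(n-1)}\le c_2M^{-1/(n-1)},\qquad e^{nj}A_*\ge2C_1\tau_j\ell_j^{n-1}.
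\end{equation}
Suppose also that for each $j$ there are at least $(\tau_j/\gamma)^{n-1}$ points $a$, with mutual chordal distances at least $2e^{-\ell_j}$, for which $\nu(B(x_0,R),a)\le P$. Then
$$A(B(x_0,3R/5))\ge e^{nj_1}A_* .$$
\end{lemma}

\begin{proof}
Define $\gamma$ by $c_1(2\gamma)^{-n}=(17e)^n$. Let $F=\Phi(K_I)$ in $B(x_0,R)$ and $F=0$ elsewhere.

We construct balls $B_j=B(x_j,r_j)$, starting from the centre $x_0$ and the number $\varrho_0=R/40$. Given $x_j$ and $\varrho_j$, let $r_j$ be the least $r\ge\varrho_j$ such that the mean of $F$ over $B(x_j,4r)$ is at most $\Phi(\tau_j)$. Put $\varrho_{j+1}=r_j/2$. The next centre $x_{j+1}$ will be chosen in $4B_j$. Call the index $j$ {\it critical} if $r_j>\varrho_j$. In that case, by continuity,
\begin{equation}\label{critical}
\int_{4B_j}F\,dm=\Phi(\tau_j)\,m(4B_j).
\end{equation}

We claim that $4B_j\subset B(x_0,3R/5)$, however the centres are chosen. At non-critical steps the radii are halved. So $4B_j\subset8B_i$ if $i$ is the last critical index not exceeding $j$, and $4B_j\subset B(x_0,R/5)$ if there is no such index. It follows that the union $\mathcal U$ of $B(x_0,R/5)$ and the balls $8B_i$ with critical $i\le j$ is connected and contains $4B_j$.

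By Vitali's lemma there is a set $\mathcal I$ of these indices such that the balls $8B_i$, $i\in\mathcal I$, are disjoint and the balls $24B_i$, $i\in\mathcal I$, cover all the $8B_i$. Therefore $\operatorname{diam}\mathcal U\le2R/5+48\sum_{\mathcal I}r_i$. By H\"older's inequality, \eqref{critical}, \eqref{scaled} and \eqref{budget},
$$\sum_{\mathcal I}r_i\le\Big(\sum_{\mathcal I}\Phi(\tau_i)\,r_i^n\Big)^{1/n}\Big(\sum_{\mathcal I}\Phi(\tau_i)^{-1/(n-1)}\Big)^{1/n'}\le Cc_2^{1/n'}R .$$
The claim follows if $c_2$ is small enough.

It remains to choose the centres so that $A(B_j)\ge e^{nj}A_*$. This holds for $j=0$. Suppose that it holds for some $j<j_1$. By \eqref{young} and the choice of $r_j$, the mean of $K_I^p$ over $4B_j$ is at most $2\tau_j^p$. By \eqref{budget}, Lemma \ref{main} applies with $k=2\tau_j$ and $\ell=\ell_j$. It gives
$$A(4B_j)\ge c_1(2\gamma)^{-n}A(B_j)\ge17^ne^{n(j+1)}A_* .$$
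For $j=j_1-1$ this proves the lemma. Otherwise, cover $4B_j$ by at most $17^n$ balls of radius $r_j/2$ centred in $4B_j$. One of them meets $4B_j$ in a set of mean multiplicity at least $e^{n(j+1)}A_*$. Take its centre as $x_{j+1}$.
\end{proof}

\begin{theorem}\label{cover}
Let $\Phi$ be admissible, let $E$ be $\Phi$-thick, and let $M>0$. There is $A_0=A_0(n,\Phi,E,M)$ such that every mapping $f$ of $B(x_0,R)$ that satisfies \eqref{scaled} also satisfies
\begin{equation}\label{smt}
A(B(x_0,R/40))\le\max\Big\{A_0,\ 2\sup_{a\in E}\nu(B(x_0,R),a)\Big\}.
\end{equation}
\end{theorem}

\begin{remark}\label{examples}
The divergence condition \eqref{div} is not assumed here. The following sets are $\Phi$-thick.

(i) Suppose that $N_E(\varepsilon)\ge c\log\log(1/\varepsilon)$ for some $c>0$ and all small $\varepsilon$. Then $E$ is $\Phi$-thick for every admissible $\Phi$, because the integrand in \eqref{thick} is $O(s^{-p/(n-1)^2})$. The set $E_0$ in \eqref{E0} is an example. So is every compact set of positive capacity, since subadditivity of the capacity gives $N_E(\varepsilon)\ge c\log^{n-1}(1/\varepsilon)$ for such a set.

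(ii) For $\Phi(t)=\exp(\lambda t^\kappa)$ with $\lambda,\kappa>0$, it is enough that, for small $\varepsilon$,
\begin{equation}\label{triple}
N_E(\varepsilon)\ge C(n,\lambda,\kappa)\,\big(\log\log\log(1/\varepsilon)\big)^{(n-1)/\kappa}.
\end{equation}
\end{remark}

\begin{proof}[Proof of Theorem \ref{cover}]
Let $P$ be the supremum in \eqref{smt}; we may assume that it is finite. Put
$$\tau_j=\min\Big\{\gamma N_E\big(e^{-e^j}\big)^{1/(n-1)},\ e^j\Big\},\qquad\ell_j=2e^j .$$
The set $E$ contains at least $(\tau_j/\gamma)^{n-1}$ points with mutual distances at least $2e^{-\ell_j}$. By \eqref{thick} and admissibility, $\sum_j\Phi(\tau_j)^{-1/(n-1)}<\infty$. In particular $\tau_j\to\infty$. Choose $j_0$ such that $\tau_{j_0}\ge t_0$ and the sum over $j\ge j_0$ is at most $c_2M^{-1/(n-1)}$. Put $A_0=2^nC_1e^{nj_0}$, so that $2C_1\tau_{j_0+j}\ell_{j_0+j}^{n-1}\le e^{nj}A_0$.

If \eqref{smt} failed, Lemma \ref{chain} would apply to the numbers $\tau_{j_0+j}$ and $\ell_{j_0+j}$ with every $j_1$. This would give $A(B(x_0,3R/5))=\infty$, which is impossible for a relatively compact ball.
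\end{proof}

\section{Sufficient conditions for equicontinuity}

Given $\Phi$, $M>0$ and $E\subset\Rb$, let $\F(D)$ be the class of all mappings $f:D\to\Rb\setminus E$ that satisfy \eqref{mean}.

\begin{theorem}\label{montel}
Let $\Phi$ be admissible and let $E$ be $\Phi$-thick. If $f\in\F(D)$ and $B(x_0,R)\subset D$, then for $0<|x-x_0|<R$
\begin{equation}\label{modulus}
h(f(x),f(x_0))\le C\exp\Bigg\{-\frac1n\int_{\Phi(t_0)}^{\Phi(t_0)R^n/|x-x_0|^n}\frac{d\tau}{\tau\,[\Phi^{-1}(\tau)]^{1/(n-1)}}\Bigg\},
\end{equation}
where $C$ depends only on $n$, $\Phi$, $E$ and $M/R^n$. Consequently, if \eqref{div} holds, then $\F(D)$ is equicontinuous and normal for every $M$.
\end{theorem}

\begin{remark}
Up to the constant, \eqref{modulus} is the estimate obtained for homeomorphisms in the proof of \cite[Theorem 4.1]{RS}. The constant depends on $E$ only through a lower bound for the function $N_E$. So the omitted set may vary with the mapping.
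\end{remark}

\begin{proof}
In this proof the constants may depend on $n$, $\Phi$, $E$ and $M/R^n$. After a similarity we may assume that $x_0=0$ and $R=160$. Let $B$ be the unit ball. Theorem \ref{cover} gives $A(4B)\le C$, and \eqref{young} gives $\int_{4B}K_I^p\,dm\le C$.

{\it Step 1. On $B$ the mapping omits a cap of fixed size.} Fix two distinct points of $E$. Label them $a$ and $b$ so that $h(f(0),a)\ge h(a,b)/2$. Let $\ell=\log(4/h(a,b))$. By \eqref{cap}, both $b$ and $f(0)$ lie in the connected open set $U=\{t_a<\ell\}$.

Let $W$ be formed with the point $a$ and the function $\eta_2$ from Lemma \ref{main}. By \eqref{W1} and \eqref{W2}, we have $\int_\R|W'|^n\,dt\le C$ and $W(0)\le C$. The function $u=\log(1+(t_a\circ f)_+)$ is finite and continuous, since $a$ is omitted. By \eqref{W3} and Hardy's inequality,
$$\int_{3B}\frac{|\nabla u|^n}{K_O}\,dm\le\omega_{n-1}\int_0^\infty\frac{W^n(t)}{(1+t)^n}\,dt\le C\Big(W^n(0)+\int_0^\infty|W'|^n\,dt\Big)\le C .$$
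So $\int_{3B}|\nabla u|^\alpha\,dm\le C$ by \eqref{holder}. By Morrey's inequality, the oscillation of $u$ is at most $C$ on some sphere $S_\rho$ with $1<\rho<2$.

The set $f(S_\rho)$ meets $U$. Otherwise $U$ would meet the open set $f(\rho B)$ but not its boundary. Then $U$ would lie in $f(\rho B)$, although $b\in U$ is omitted. Hence $u\le C$ on $S_\rho$. Since $f$ is open, $t_a\circ f$ obeys the maximum principle. We conclude that $g=T_a\circ f$ satisfies $|g|\le R_1$ on $\overline B$, with $R_1\le C$.

{\it Step 2. The modulus of continuity.} For $s\ge0$ put
$$\tau(s)=\Phi^{-1}\big(\Phi(t_0)e^{ns}\big),\qquad\beta(s)=\tau(s)^{-1/(n-1)}\le1,\qquad I(s)=\int_0^s\beta .$$
Fix $x$ with $0<|x|<1$ and write $I_x=I(\log(1/|x|))$. Define $\eta(z)=\min\{1,I(\log(1/|z|))/I_x\}$ in $B$, and $\eta=0$ off $B$.

At a point $z$ with $|z|=e^{-s}$, inequality \eqref{young} gives
$$K_I\le\tau(s)\big(1+|z|^n\,\Phi(K_I)/\Phi(t_0)\big).$$
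Since $\tau\beta^n=\beta\le1$, we obtain
$$\int K_I|\nabla\eta|^n\,dm\le\frac1{I_x^n}\int_{|x|<|z|<1}\Big(\frac{\beta(s)}{|z|^n}+\frac{\Phi(K_I)}{\Phi(t_0)}\Big)dm(z)\le\omega_{n-1}\frac{I_x+C'}{I_x^n},$$
with a constant $C'$ of the same kind as $C$.

The function $w=(g_*\eta^n)^{1/n}$ is supported in $B(g(0),3R_1)$. It is at least $1$ on the continuum $g(\overline{B(0,|x|)})$. Suppose that $g(x)\ne g(0)$ and $I_x>C'$. Then \eqref{energy} and \eqref{grotzsch} give
$$\Big(\log\frac{3\lambda_nR_1}{|g(x)-g(0)|}\Big)^{n-1}\ge\frac{I_x^n}{I_x+C'}\ge(I_x-C')^{n-1}.$$
Hence $h(f(x),f(0))\le|g(x)-g(0)|\le Ce^{-I_x}$. In the remaining cases the bound $h(f(x),f(0))\le Ce^{-I_x}$ is trivial.

The substitution $\tau=\Phi(t_0)e^{ns}$ shows that the exponent in \eqref{modulus} equals $-I(\log(160/|x|))$. This differs from $-I_x$ by at most $\log160$. For $1\le|x|<160$ the exponent is bounded, and \eqref{modulus} is trivial because $h\le1$.
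\end{proof}

\section{Necessary conditions for equicontinuity}

In this section $D$ is bounded and $E$ is a compact set different from $\Rb$.

\begin{theorem}\label{nec}
Let $\Phi$ be admissible, and suppose that the classes $\F(D)$ are equicontinuous for all $M$. Then \eqref{div} holds. If $n\ge3$, then moreover $E$ is infinite.
\end{theorem}

\begin{proof}
For the first assertion we use radial mappings, as in \cite[Section 5]{RS}. We may assume that $D$ contains the unit ball. Suppose that \eqref{div} fails, and put
$$\beta(s)=\big[\Phi^{-1}(\Phi(t_0)e^s)\big]^{-1/(n-1)}.$$
Then $\beta\le1$ and $I_\infty=\int_0^\infty\beta\,ds<\infty$. Let $\beta_j=\beta$ on $[0,j]$ and $\beta_j=1$ on $(j,\infty)$. Define $f_j(0)=0$, $f_j(x)=x$ for $|x|\ge1$, and
$$f_j(x)=\frac x{|x|}\exp\Big\{-\int_0^{\log(1/|x|)}\beta_j(s)\,ds\Big\}\qquad(0<|x|<1).$$

These are bi-Lipschitz homeomorphisms of $D$ onto itself. In the unit ball the ratio of the radial stretching to the tangential one is $\beta_j$. So $K_I=\beta_j^{1-n}$ and $\Phi(K_I)\le\Phi(t_0)/|x|$ there. Thus \eqref{mean} holds with $M$ independent of $j$. But $|f_j(x)|\ge e^{-I_\infty}$ when $|x|=e^{-j}$. Composing with a fixed similarity that carries $D$ into the complement of $E$, we get a sequence in $\F(D)$ that is not equicontinuous at $0$.

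For the second assertion we use the theorem of Drasin and Pankka \cite{DP}, due to Rickman \cite{Ri2} for $n=3$: if $n\ge3$, every finite subset of $\R^n$ is omitted by some non-constant quasiregular mapping $\R^n\to\R^n$. If $E$ is finite, we compose with a M\"obius transformation and obtain a mapping $g:\R^n\to\Rb\setminus E$ with bounded $K_I$. The mappings $g(jx)$, $j=1,2,\dots$, lie in one class $\F(D)$ and are not equicontinuous at $0$.
\end{proof}

Theorems \ref{montel} and \ref{nec} together give the following criteria.

\begin{corollary}
Let $\Phi$ be admissible and let $E$ be $\Phi$-thick, for example $E=E_0$. The classes $\F(D)$ are normal for all $M$ if and only if \eqref{div} holds. In particular, if $\Phi(t)=\exp(\lambda t^\kappa)$ and $E$ satisfies \eqref{triple}, they are normal for all $M$ if and only if $\kappa\ge1/(n-1)$.
\end{corollary}

\begin{corollary}\label{infinite}
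Let $n\ge3$. There is an admissible $\Phi$ for which all the classes $\F(D)$ are normal if and only if $E$ is infinite.
\end{corollary}

Indeed, let $E$ be infinite and fix $p=n^2$. The numbers $k_j=\gamma N_E(e^{-e^j})^{1/(n-1)}$ tend to infinity. So there is a continuous increasing $\Psi\ge1$ with $\Psi(k_j)\ge e^j$ for all $j\ge1$. The function $\Phi(t)=e^t\Psi(t)$ is admissible and satisfies both \eqref{div} and \eqref{thick}.

\begin{remark}
We do not prove that \eqref{thick} is necessary for a given $\Phi$. Also, admissibility excludes some of the convex functions allowed in \cite{RS}, namely those with long stretches of slow growth.
\end{remark}

\section{Entire mappings}

Here $\Phi$ is admissible and $f:\R^n\to\Rb$ is a mapping with $\Phi(K_I)\in L^1_{loc}$. We say that $f$ has {\bf bounded mean distortion} if
\begin{equation}\label{bmd}
\liminf_{R\to\infty}R^{-n}\int_{B(0,R)}\Phi(K_I)\,dm<\infty .
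\end{equation}

\begin{theorem}\label{picard}
Let $f$ have bounded mean distortion and let $E$ be $\Phi$-thick. Suppose that $f$ takes each value in $E$ at most $P$ times, counting multiplicity. Then $f$ has a limit at infinity and takes every value at most $P$ times. In particular, $f$ cannot omit $E$.
\end{theorem}

By Theorem \ref{cover}, applied along a sequence $R\to\infty$ given by \eqref{bmd}, we have $A(\R^n)<\infty$. Since $E$ is infinite, the theorem follows from the next statement.

\begin{lemma}\label{finite}
If $f$ has bounded mean distortion and $A(\R^n)<\infty$, then $f$ has a limit at infinity. There is an integer $d\ge1$ such that this limit is taken fewer than $d$ times and every other value exactly $d$ times.
\end{lemma}

\begin{proof}
By \eqref{bmd} and \eqref{young} there are radii $R_i$ with $R_{i+1}>2R_i$ and $\sup_iR_i^{-n}\int_{B(0,R_i)}K_I\,dm<\infty$. Let $\chi_i$ be the radial cut-off function that falls linearly from $1$ to $0$ on $R_i/2\le|x|\le R_i$. Put $\eta_j=j^{-1}\sum_{j<i\le2j}\chi_i$. The gradients of the $\chi_i$ have disjoint supports, so
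$$\int K_I|\nabla\eta_j|^n\,dm=O(j^{1-n}).$$
By Proposition \ref{push}, the functions $w_j=(f_*\eta_j^n)^{1/n}$ satisfy $\int|\nabla w_j|^n\,dm\to0$.

Write $\nu=\nu(\R^n,\cdot)$. The functions $w_j$ are dominated by $\nu^{1/n}\in L^n(\sigma)$ and converge to it pointwise. Hence $\nu$ equals a constant $d$ almost everywhere. This constant is a positive integer, and $\nu\le d$ everywhere by lower semicontinuity.

Let $Z$ be the cluster set of $f$ at infinity. It is compact and connected. If $y\notin Z$, then $\nu$ is constant near $y$, and so $\nu(y)=d$. If $\nu(y)=d$, then all points near $y$ have their $d$ preimages in a fixed compact set, and so $y\notin Z$. Thus $Z=\{\nu<d\}$.

It follows that $w_j\le(d-1)^{1/n}$ on $Z$, while $w_j=d^{1/n}$ on a fixed ball disjoint from $Z$ for all large $j$. Apply a rotation that moves the centre of this ball to $\infty$. If $Z$ had more than one point, then \eqref{grotzsch}, applied to a multiple of $d^{1/n}-w_j$, would bound $\int|\nabla w_j|^n\,dm$ away from zero. So $Z$ is a single point.
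\end{proof}

The same method gives an explicit form of Rajala's theorem \cite{Ra}, valid also when $\Phi$ is a power. The {\bf lower order} of $f$ is
$$\rho=\liminf_{R\to\infty}\frac{\log A(B(0,R))}{\log R}.$$

\begin{corollary}
Suppose that $\int_{B(0,R)}\Phi(K_I)\,dm\le MR^n$ for all large $R$ and that $\rho<\infty$. If $f$ omits $q\ge2$ points, then the number $\tau=\gamma q^{1/(n-1)}$ satisfies
$$\tau<t_0\qquad\text{or}\qquad\Phi(\tau)\le CM(1+\rho)^{n-1}.$$
\end{corollary}

Indeed, $A(\R^n)=\infty$ by Lemma \ref{finite}. Suppose that $\tau\ge t_0$, and let $j_1$ be the integer part of $c_2(\Phi(\tau)/M)^{1/(n-1)}$. For large $R$, Lemma \ref{chain} applies with $P=0$, $\tau_j=\tau$ and a fixed $\ell_j$. It gives $A(B(0,R))\ge e^{nj_1}A(B(0,R/40))$. Hence $\rho\ge nj_1/\log40$, and the assertion follows.

\begin{thebibliography}{99}

\bibitem{BP} M. Bonk and P. Poggi-Corradini, The Rickman--Picard theorem, Ann. Acad. Sci. Fenn. Math. 44 (2019), 615--633.

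\bibitem{DDS} V. Desyatka, O. Dovhopiatyi and E. Sevost'yanov, On boundary non-preserving mappings with integral constraints, arXiv:2603.00969.

\bibitem{DP} D. Drasin and P. Pankka, Sharpness of Rickman's Picard theorem in all dimensions, Acta Math. 214 (2015), 209--306.

\bibitem{EL} A. Eremenko and J. L. Lewis, Uniform limits of certain $A$-harmonic functions with applications to quasiregular mappings, Ann. Acad. Sci. Fenn. Ser. A I Math. 16 (1991), 361--375.

\bibitem{Ha} P. Haj{\l}asz, Change of variables formula under minimal assumptions, Colloq. Math. 64 (1993), 93--101.

\bibitem{KOZ} I. Kangasniemi, J. Onninen and Y. Zhu, Values of finite distortion: Reshetnyak's theorem, the Liouville theorem, and the Lusin (N)-property, arXiv:2602.03254.

\bibitem{Le} J. L. Lewis, Picard's theorem and Rickman's theorem by way of Harnack's inequality, Proc. Amer. Math. Soc. 122 (1994), 199--206.

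\bibitem{MV} J. Manfredi and E. Villamor, An extension of Reshetnyak's theorem, Indiana Univ. Math. J. 47 (1998), 1131--1145.

\bibitem{MR} P. Mattila and S. Rickman, Averages of the counting function of a quasiregular mapping, Acta Math. 143 (1979), 273--305.

\bibitem{Mi} R. Miniowitz, Normal families of quasimeromorphic mappings, Proc. Amer. Math. Soc. 84 (1982), 35--43.

\bibitem{MS} S. M\"uller and S. J. Spector, An existence theory for nonlinear elasticity that allows for cavitation, Arch. Rational Mech. Anal. 131 (1995), 1--66.

\bibitem{Ra} K. Rajala, Mappings of finite distortion: the Rickman--Picard theorem for mappings of finite lower order, J. Anal. Math. 94 (2004), 235--248.

\bibitem{Ri1} S. Rickman, On the number of omitted values of entire quasiregular mappings, J. Anal. Math. 37 (1980), 100--117.

\bibitem{Ri2} S. Rickman, The analogue of Picard's theorem for quasiregular mappings in dimension three, Acta Math. 154 (1985), 195--242.

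\bibitem{Ri3} S. Rickman, Quasiregular Mappings, Springer, Berlin, 1993.

\bibitem{RS} V. Ryazanov and E. Sevost'yanov, Equicontinuity of mappings quasiconformal in the mean, Ann. Acad. Sci. Fenn. Math. 36 (2011), 231--244.

\bibitem{SS} R. Salimov and E. Sevost'yanov, The theory of shell-based $Q$-mappings in geometric function theory, Sb. Math. 201 (2010), 909--934.

\bibitem{Se} E. Sevost'yanov, On spatial mappings with integral restrictions on the characteristic, St. Petersburg Math. J. 24 (2013), 99--115.

\bibitem{Vu} M. Vuorinen, Conformal Geometry and Quasiregular Mappings, Lecture Notes in Math. 1319, Springer, Berlin, 1988.

\end{thebibliography}

\end{document}
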